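# Order and Disorder in Noisy Matching Markets: The Gaussian Threshold for Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a market in which each side agrees on the quality of the other, but every participant sees that quality through independent light-tailed noise. Do the best workers end up at the best firms? The answer changes at the Gaussian tail. We determine the limiting joint distribution of partners' qualities in every stable matching of a large balanced market. With tails lighter than Gaussian, all stable matchings are assortative. With Gaussian noise, they trace out an explicit family of imperfect sorting patterns. With heavier tails, some are not sorted at all, although deferred acceptance still sorts perfectly. The same threshold governs every equilibrium of Chade's search model, where agents are Bayesian and account for the acceptance curse. As frictions vanish, sorting becomes perfect, stays partial, or disappears, according to whether the tail is lighter than, equal to, or heavier than Gaussian.

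## 1 Introduction

A firm that interviews a worker learns her quality imperfectly, and she learns as little about the firm. Without these errors, a market in which everyone agrees on quality would pair the best with the best. Does a large market find this pairing anyway?

Peng and Garg (2024) showed that a large market can undo the errors of its participants: if firms' errors are independent and light-tailed, the right workers are hired. They asked what changes when both sides err. They also asked whether, in the search model of Chade (2006), vanishing frictions produce perfect sorting or none. We answer both questions by determining who matches with whom.

In our basic model, $n$ workers and $n$ firms rank each other by quality plus noise. The noise has a tail of order $\exp(-\kappa t^\beta/\beta)$ with $\beta>1$, which is light enough that one noisy side would do no harm. Let $\pi_J$ be the joint distribution of worker quality $x$ and firm quality $y$ with the correct marginals and a density of the form $\varphi(x)\psi(y)e^{Jxy}$. Thus $\pi_0$ is random matching, and the limit $\pi_\infty$ is assortative matching. As $n$ grows, we find that:

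1. If $\beta>2$, every stable matching approaches $\pi_\infty$.
2. If the noise is Gaussian with variance $\sigma^2$, the stable matchings approach exactly the family $\{\pi_J: 2/\sigma^2\le J\le\infty\}$.
3. If $1<\beta<2$, they approach the whole family $\{\pi_J:0\le J\le\infty\}$. In some stable matchings, partners' qualities are asymptotically independent.

These are Theorems 1 and 2. In all three regimes, deferred acceptance is assortative. Sorting fails in the stable matchings that treat the two sides more evenly.

One might blame naive rankings, or the exact balance of the market. Theorem 3 removes both features. In Chade's model, rational agents search sequentially and draw the correct inference from being accepted. We show that the same formula for $J$ describes every equilibrium, and that both sides are always comparably selective. Under Gaussian noise, no amount of patience produces perfect sorting. For $1<\beta<2$, patience destroys sorting altogether.

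The following heuristic explains the threshold. Suppose both sides are equally demanding. Better agents can ask for more, so an agent of quality $x$ requires a score of about $a+x$, where $a$ is large. Write the tail of the noise as $e^{-\Lambda}$. Two agents accept each other with probability

$$\exp\big[-\Lambda(a+x-y)-\Lambda(a+y-x)\big]\approx\exp\big[-2\Lambda(a)-\Lambda''(a)(x-y)^2\big].$$

The first-order terms cancel: in a mismatched pair, the luck needed by the weaker agent is offset by the luck that the stronger one can spare. Whether a worker is hired depends on the slope of $\Lambda$, but whom she matches with depends on its curvature. The Gaussian is the case of constant curvature.

Section 2 discusses related work. Section 3 gives the model, Section 4 the main results, and Section 5 an outline of their proofs. Section 6 treats the search market. Sections 7 and 8 discuss the findings and conclude. Full proofs are in the appendices.

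## 2 Related Work

**Sorting in large stable matchings.** Existing results with common values mostly find assortative outcomes. This holds for bounded private values (Lee, 2016; Agarwal and Cole, 2023), for rankings close to a common one (Holzman and Samet, 2014), and for Mallows rankings with a fixed parameter (Wang, 2026). Those arguments do not apply to unbounded noise, under which an agent's favorites include partners of every quality.

**Logit markets.** Dagsvik (2000) and Menzel (2015) derive multiplicative formulas for match frequencies, which can be read as entropic optimal transport (Fahli and Galichon, 2026). Menzel rescales the shocks with the size of the market so that choices become logit. Ashlagi, Braverman and Zhao (2023) treat all stable matchings of balanced logit markets. With purely common values, the logit kernel factorizes and carries no sorting. We hold the noise fixed, and our $J$ comes from the curvature that the logit limit removes.

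Our proof borrows the plan of Ashlagi, Braverman and Zhao: a union bound over matchings, using the integral formula of Knuth (1976). Lemma 2 is a coarse form of the hyperbola law of Pittel (1992), proved by the empty-rectangle method of Lee (2016). Lemma 4 adapts the coupon-collector argument of Wilson (1972).

**Search and information.** When types are observed, vanishing frictions lead to the stable matching if it is unique (Adachi, 2003; Lauermann and Nöldeke, 2014). Chade (2006) introduced noisy signals on both sides and proved that an equilibrium with stochastic positive sorting exists. To our knowledge, the strength of sorting in the frictionless limit was unknown. Tails of signals also govern information aggregation in auctions (Milgrom, 1979) and in search with adverse selection (Lauermann and Wolinsky, 2016).

**Comparison to Peng and Garg (2024).** They study a continuum of students, noise on the colleges' side, and whether a student is matched or can afford a given group of colleges. We study finite markets, noise on both sides, and the joint distribution of partners. Every noise distribution we consider has concentrating maxima, which is the mechanism behind their attenuation theorem. Theorem 2 shows that this mechanism can fail completely once both sides are noisy.

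## 3 Model

### 3.1 Definitions

Worker and firm qualities have distributions $G_1$ and $G_2$, with continuous positive densities on $[0,1]$. Worker $i\le n$ has quality $x_i=G_1^{-1}(i/n)$, and firm $j\le n$ has quality $y_j=G_2^{-1}(j/n)$. Worker $i$ gives firm $j$ the *score* $y_j+Y_{ij}$, and the firm gives her the score $x_i+X_{ij}$. All noise terms are independent with density $f$. Agents rank by score and prefer any partner to none. A one-to-one matching is *stable* if no worker and firm both score each other above their partners.

We assume that $f$ is positive, continuously differentiable and strictly log-concave, and that $|f'/f|$ grows at most polynomially. Let $\bar F$ be its survival function, let $\Lambda=-\log\bar F$, and let $h=\Lambda'=f/\bar F$ be the hazard rate, which is increasing. We assume that for some $\beta>1$ and $\kappa>0$,

$$h'(t)\sim(\beta-1)\kappa t^{\beta-2}\qquad(t\to\infty).\tag{1}$$

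Hence $h(t)\sim\kappa t^{\beta-1}$ and $\Lambda(t)\sim\kappa t^\beta/\beta$. The density $f\propto e^{-\kappa|t|^\beta/\beta}$ qualifies, because integration by parts gives $h(t)=\kappa t^{\beta-1}+(\beta-1+o(1))/t$, and $h'=h\,(h+f'/f)$. Gaussian noise has $\beta=2$ and $\kappa=1/\sigma^2$.

### 3.2 Cutoffs and Sorting Patterns

In a matching $\mu$, let $a_i$ and $b_j$ be the scores that worker $i$ and firm $j$ give their partners. These act as personal cutoffs. We summarize them by $a(\mu)$, the $\lceil n/3\rceil$-th smallest of the $a_i$, and by $b(\mu)$, defined likewise from the $b_j$. The *sorting pattern* $\pi_\mu$ is the empirical distribution of the pairs $(x_i,y_{\mu(i)})$.

For $0\le J<\infty$, exactly one coupling of $G_1$ and $G_2$ has a density of the form $\varphi(x)\psi(y)e^{Jxy}$ with respect to $G_1\otimes G_2$ (Csiszár, 1975; Rüschendorf and Thomsen, 1993). Call it $\pi_J$. Let $\pi_\infty$ be the coupling that pairs equal quantiles. Define the *sorting index*

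$$J(a,b)=(\beta-1)\kappa\left(\frac{a^{\beta-1}}{b}+\frac{b^{\beta-1}}{a}\right)\tag{2}$$

for $a,b>0$, and $J(a,b)=\infty$ otherwise. Write $J(\mu)=J(a(\mu),b(\mu))$. Let $d$ be any metric for weak convergence on $[0,1]^2$.

### 3.3 Preliminaries

We write $c$ and $C$ for positive constants that depend only on the fixed parameters, and $u\asymp v$ for $cv\le u\le Cv$. By (1), as $s,t\to\infty$ and uniformly in $z\in[0,1]$,

$$h(t-z)\sim h(t),\qquad h'(t-z)\sim\frac{(\beta-1)h(t)}{t},\qquad \Lambda(t-z)-\Lambda(s-z)=(1+o(1))\big(\Lambda(t)-\Lambda(s)\big).\tag{3}$$

For a positive kernel $w$, the *log odds ratio* is

$$\Delta\log w=\log\frac{w(x,y)\,w(x',y')}{w(x,y')\,w(x',y)}.$$

It ignores factors that depend on only one side. Suppose workers $x,x'$ have cutoffs $a,a'$ and firms $y,y'$ have cutoffs $b,b'$. The probability of mutual acceptance is $w=\bar F(a-y)\bar F(b-x)$, and

$$\Delta\log w=\int_y^{y'}\big[h(a'-z)-h(a-z)\big]dz+\int_x^{x'}\big[h(b'-z)-h(b-z)\big]dz.\tag{4}$$

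**Lemma 1.** *Let $\gamma_n$ be a finite measure on a product of two spaces, whose points carry qualities $x$ and $y$ respectively. Suppose $\gamma_n$ has a positive density $p_n$ with respect to a product measure, and that the law of $(x,y)$ converges weakly to a coupling $\gamma$ of $G_1$ and $G_2$.*

*(i) If $\Delta\log p_n\to J(x'-x)(y'-y)$ uniformly, with $0\le J<\infty$, then $\gamma=\pi_J$.*

*(ii) If, for each $\epsilon>0$, $\Delta\log p_n\to\infty$ uniformly on $\{x'-x\ge\epsilon,\ y'-y\ge\epsilon\}$, then $\gamma=\pi_\infty$.*

*Proof.* In (i), fixing the primed points shows that $e^{-Jxy}p_n$ is within a factor $1+o(1)$ of a product function. So $e^{-Jxy}\gamma$ is a product measure. Its factors are equivalent to $G_1$ and $G_2$, and hence $\gamma=\pi_J$. In (ii), exchanging the second coordinates of two points shows that $\gamma_n\otimes\gamma_n\{x'-x>\epsilon,\ y-y'>\epsilon\}\to0$. So $\gamma$ has monotone support and equals $\pi_\infty$. ∎

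In particular, $J\mapsto\pi_J$ is continuous on $[0,\infty]$.

## 4 Main Results

The first result describes all stable matchings at once.

**Theorem 1 (Limit Law).** *As $n\to\infty$,*

$$\max_{\mu\text{ stable}}d\big(\pi_\mu,\pi_{J(\mu)}\big)\to0\quad\text{in probability}.$$

The second result says which patterns occur. Set

$$J_0=\begin{cases}0&\text{if }1<\beta<2,\\ 2\kappa&\text{if }\beta=2,\\ \infty&\text{if }\beta>2.\end{cases}$$

**Theorem 2 (Gaussian Threshold).** *The following limits hold in probability.*

*(i) The set $\{\pi_\mu:\mu\text{ stable}\}$ converges in Hausdorff distance to $\{\pi_J:J_0\le J\le\infty\}$.*

*(ii) The patterns of worker-proposing and firm-proposing deferred acceptance both converge to $\pi_\infty$.*

*(iii) The pattern of a stable matching that minimizes $|a(\mu)-b(\mu)|$ converges to $\pi_{J_0}$.*

For $\beta<2$, the two extreme stable matchings therefore agree on who should match with whom, up to a vanishing error in quality, while stable matchings between them ignore quality entirely.

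Noise on both sides is essential. If workers see quality exactly, the unique stable matching lets firms choose in decreasing order of quality. Since $h\to\infty$, the maxima of $\epsilon n$ and of $n$ noise terms differ by $o(1)$ in probability. So while $\epsilon n$ workers of quality at least $z$ remain, the next firm takes a worker of quality below $z-\epsilon$ with probability $o(1)$. This forces $\pi_\mu\to\pi_\infty$ for every $\beta>1$.

## 5 Outline of Proofs

**Theorem 1 Proof Outline.** A worker's log chance of clearing a cutoff varies with her quality by about the hazard rate, which tends to infinity. Sorting is decided by a much smaller term. To resolve it, we must count stable matchings to within a factor $e^{o(n)}$.

In every stable matching, at least one side has high cutoffs. Say it is the firms. We group them into blocks of nearly equal quality and give each block one effective cutoff. We then integrate the individual cutoffs out of Knuth's formula. This produces a factor $e^{n}$, which cancels the factor $e^{-n}$ from assigning workers within blocks. What remains is the law of $n$ independent workers, each taking her best offer. Every stable matching must therefore resemble a continuum economy that nearly clears. As in Azevedo and Leshno (2016) and Peng and Garg (2024), we then argue from the clearing conditions. They make each side's cutoffs affine in quality, and (4) gives the index (2).

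**Theorem 2 Proof Outline.** The summary cutoffs lie near the curve $\Lambda(a)+\Lambda(b)=\log n$, and deferred acceptance reaches its two ends. A single step in the lattice of stable matchings moves only slightly along the curve. So the whole curve is covered, and it remains to find the range of $J$ on it.

## 6 Extension: Rational Agents in a Search Market

### 6.1 Model and Definitions

We use the model of Chade (2006) with additive noise. There is a continuum of workers and firms, with quality distributions $G_1$ and $G_2$. In each period, each agent meets a random agent of the other side, sees that agent's quality plus independent noise with density $f$, and accepts or rejects. If both accept, they leave and are replaced by copies. Each receives $\ell$ plus the partner's true quality, where $\ell>0$.

Workers discount by $1/(1+r)$ and firms by $1/(1+\rho r)$, with $\rho>0$ fixed. Unequal meeting rates, as in an unbalanced market, are equivalent to a change in $\rho$.

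An *equilibrium* is a measurable stationary profile in which every type acts optimally and some matches form. Optimality includes the inference drawn from being accepted. Equilibrium strategies are cutoffs $a(x)$ and $b(y)$, possibly $-\infty$ (Appendix C). We do not assume that they are monotone. A meeting ends in a match with probability

$$w(x,y)=\bar F(a(x)-y)\,\bar F(b(y)-x).$$

### 6.2 Results

**Theorem 3 (Gaussian Threshold in Search).** *An equilibrium exists for every $r>0$. If $G_1=G_2$ and $\rho=1$, a symmetric one exists. Take any sequence of equilibria with $r\to0$, and let $J_r=J(\sup a,\sup b)$. Then $J_r\asymp(\log(1/r))^{1-2/\beta}$ and, uniformly,*

$$\Delta\log w=J_r\big[(x'-x)(y'-y)+o(1)\big].$$

*(i) If $1<\beta<2$, then $\sup w/\inf w\to1$. Matching becomes uniformly random.*

*(ii) If $\beta=2$, then $\sup w/\inf w$ stays bounded and $2\kappa\le J_r\le C$. In symmetric equilibria, $J_r=2\kappa$.*

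*(iii) If $\beta>2$, every subsequence has a further subsequence along which the partner of worker $x$ has quality converging in probability to $T(x)$, uniformly in $x$, for some increasing homeomorphism $T$ of $[0,1]$.*

The proof rests on one observation. An agent raises her cutoff until the gain from further screening equals the cost of delay. This fixes the product of her matching rate and the variance of her partner's quality, and the product is of order $r$ times her cutoff. The Hardy–Littlewood maximal inequality then shows that these products must be comparable across the two sides.

## 7 What a Clearinghouse Adds

The two models share the index (2), but they select different values of it. Deferred acceptance makes one side far more selective than the other, which sends $J$ to infinity. Search keeps the two cutoffs comparable, which leaves $J$ of the same order as its minimum.

Although the models differ in other respects, this suggests an informational role for a clearinghouse. For $1<\beta\le2$, naive agents using deferred acceptance are sorted perfectly, while arbitrarily patient Bayesian agents are not.

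## 8 Conclusion

Light tails suffice for a large market to correct the errors of one side. Correcting the errors of both sides, in every stable matching or in search, requires tails lighter than Gaussian.

The results have limits. The scales involved are powers of $\log n$ or $\log(1/r)$, so convergence should be expected to be slow. We do not treat $\beta\le1$, or different tails on the two sides. Theorems 1 and 2 concern balanced markets, whose lattices are known to be unusually large (Ashlagi, Kanoria and Leshno, 2017). Theorem 3 needs no balance, but holds the pool of searchers fixed.

## References

Adachi, H. (2003). A search model of two-sided matching under nontransferable utility. *J. Econ. Theory* 113.

Agarwal, I., and R. Cole (2023). Stable matching: choosing which proposals to make. *ICALP*.

Ashlagi, I., M. Braverman, and G. Zhao (2023). Welfare distribution in two-sided random matching markets. arXiv:2302.08599.

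Ashlagi, I., Y. Kanoria, and J. Leshno (2017). Unbalanced random matching markets: the stark effect of competition. *J. Polit. Econ.* 125.

Azevedo, E., and J. Leshno (2016). A supply and demand framework for two-sided matching markets. *J. Polit. Econ.* 124.

Chade, H. (2006). Matching with noise and the acceptance curse. *J. Econ. Theory* 129.

Csiszár, I. (1975). I-divergence geometry of probability distributions and minimization problems. *Ann. Probab.* 3.

Dagsvik, J. (2000). Aggregation in matching markets. *Int. Econ. Rev.* 41.

Fahli, A., and A. Galichon (2026). Optimal transport in economics. arXiv:2609.06277.

Gusfield, D., and R. Irving (1989). *The Stable Marriage Problem*. MIT Press.

Holzman, R., and D. Samet (2014). Matching of like rank and the size of the core in the marriage problem. *Games Econ. Behav.* 88.

Knuth, D. (1976). *Mariages stables*. Presses de l'Université de Montréal.

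Lauermann, S., and G. Nöldeke (2014). Stable marriages and search frictions. *J. Econ. Theory* 151.

Lauermann, S., and A. Wolinsky (2016). Search with adverse selection. *Econometrica* 84.

Lee, S. (2016). Incentive compatibility of large centralized matching markets. *Rev. Econ. Stud.* 84.

Menzel, K. (2015). Large matching markets as two-sided demand systems. *Econometrica* 83.

Milgrom, P. (1979). A convergence theorem for competitive bidding with differential information. *Econometrica* 47.

Peng, K., and N. Garg (2024). Wisdom and foolishness of noisy matching markets. arXiv:2402.16771.

Pittel, B. (1992). On likely solutions of a stable marriage problem. *Ann. Appl. Probab.* 2.

Rüschendorf, L., and W. Thomsen (1993). Note on the Schrödinger equation and I-projections. *Statist. Probab. Lett.* 17.

Wang, B. (2026). Random matching markets with correlated preferences. arXiv:2603.24526.

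Wilson, L. B. (1972). An analysis of the stable marriage assignment algorithm. *BIT* 12.

## A Proof of Theorem 1 (Limit Law)

Put $L=\log n$ and $H=L^{1-1/\beta}$. If $\Lambda(t)=O(L)$, then changing $t$ by $O(1)$ changes $\Lambda(t)$ by $O(H)$.

### Typical markets

Define $t_n$ by $\Lambda(t_n)=L/10$. The following hold with probability tending to one, where $s,t$ range over the integers in $[-2L^2,2L^2]$.

- **(E1)** Every noise term is at most $L^2$ in absolute value.
- **(E2)** If $\Lambda(s)+\Lambda(t)\ge L+H$, fewer than $n/3$ pairs have $Y_{ij}\ge s$ and $X_{ij}\ge t$.
- **(E3)** If $\Lambda(s)+\Lambda(t)\le L-H$, any $n/3$ workers and any $n/3$ firms include a pair with $Y_{ij}>s$ and $X_{ij}>t$.
- **(E4)** Any $n^{0.9}$ workers and any $n^{0.9}$ firms include a pair with $Y_{ij},X_{ij}>t_n$.

Indeed, (E1) holds because log-concave densities have exponential tails. By Markov's inequality, (E2) fails with probability $O(L^4e^{-H})$. Union bounds give failure probabilities $O(L^4)4^ne^{-ne^H/9}$ for (E3) and $4^ne^{-n^{1.6}}$ for (E4). We work on these events.

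Call a matching *firm-selective* if at most $n^{0.9}$ firms have $b_j\le t_n$. Define *worker-selective* likewise.

**Lemma 2.** *Every stable matching is firm-selective or worker-selective, and satisfies*

$$\Lambda(a(\mu))+\Lambda(b(\mu))=L+O(H).\tag{5}$$

*Proof.* If the first claim failed, (E4) would give a blocking pair.

More than $n/3$ matched pairs have both $a_i\ge a(\mu)$ and $b_j\ge b(\mu)$. So (E2), with $s=\lfloor a(\mu)\rfloor-1$ and $t=\lfloor b(\mu)\rfloor-1$, gives the upper bound in (5).

The workers with $a_i\le a(\mu)$ and the firms with $b_j\le b(\mu)$ include no blocking pair. So (E3), with $s=\lceil a(\mu)\rceil$ and $t=\lceil b(\mu)\rceil$, gives the lower bound. ∎

### Reduction to independent workers

Divide the firms into $K=\lceil n^{0.01}\rceil$ blocks of consecutive indices and nearly equal size. Let $y_B$ be the lowest quality in block $B$. Qualities within a block differ by $O(1/K)$. Given numbers $\bar b_B$, define

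$$\Phi_x(a)=\sum_B|B|\,\bar F(a-y_B)\bar F(\bar b_B-x),\qquad p_x(a,B)=|B|\,f(a-y_B)\bar F(\bar b_B-x)\,e^{-\Phi_x(a)}.$$

Since $\sum_Bp_x(a,B)=\frac{d}{da}e^{-\Phi_x(a)}$, the density $p_x$ has total mass $1-e^{-\Phi_x(-\infty)}\le1$. It describes a worker who takes the best of a Poisson collection of offers.

Let $P$ be the measure on triples $(i,a,B)$ with density $p_{x_i}(a,B)/n$. In a matching $\mu$, let $B_i$ be the block containing $\mu(i)$.

**Proposition 3.** *There is a sequence $\eta_n\to0$ such that the following holds with probability tending to one. Every firm-selective stable matching admits numbers $\bar b_B$ with $\Lambda(\bar b_B)\ge L/20$ such that*

$$\Big|\tfrac1n\#\{i\le k:\ a_i\le s,\ B_i\in\mathcal B\}-P(i\le k,\ a\le s,\ B\in\mathcal B)\Big|\le\eta_n\tag{6}$$

*for all $k\le n$, all integers $s\in[-n,n]$, and all sets $\mathcal B$ of blocks.*

*Proof.* By a diagonal argument, it suffices to treat a fixed $\eta>0$. Fix a small $\epsilon\in(0,1/4)$, and let $\chi(t)=e^{-t-\epsilon|t|}$, a decreasing function. By (E1), we need only count matchings with all $|a_i|,|b_j|\le L^2+1$.

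*Effective cutoffs.* Let $\lambda_B$ be the least multiple of $\epsilon$ for which $\sum_{j\in B}\chi(\Lambda(b_j)-\lambda_B)\ge|B|$. Define $\bar b_B$ by $\Lambda(\bar b_B)=\lambda_B$, and put $t_j=\Lambda(b_j)-\lambda_B$ for $j\in B$. Then

$$|B|\le\sum_{j\in B}\chi(t_j)\le e^{2\epsilon}|B|.\tag{7}$$

With $L/20$ in place of $\lambda_B$, selectivity bounds this sum by $n^{0.95}+|B|n^{-0.05}<|B|$. So $\lambda_B\ge L/20$. Also $\lambda_B\le\Lambda(L^2+1)+\epsilon$, so there are only $e^{o(n)}$ possible vectors $\bar b$.

For large $n$, all $x\in[0,1]$ and all $j\in B$,

$$\big|\Lambda(b_j-x)-\Lambda(\bar b_B-x)-t_j\big|\le\epsilon|t_j|.\tag{8}$$

To see this, note that the left side is the integral of $h(s)-h(s-x)$ between $b_j$ and $\bar b_B$. The integrand lies in $[0,h(s)]$, and is at most $\epsilon h(s)/2$ beyond some constant $s_\epsilon$. The range $s<s_\epsilon$ contributes at most $\Lambda(s_\epsilon)$. It contributes only if $b_j<s_\epsilon$, and then $|t_j|\ge L/20-\Lambda(s_\epsilon)$.

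*The expected count.* Fix $\bar b$ and a bijection $\mu$. Given the cutoffs, each pair outside $\mu$ blocks independently, with probability $w_{ij}=\bar F(a_i-y_j)\bar F(b_j-x_i)$. So the density of the cutoffs on the event that $\mu$ is stable is

$$\prod_i f(a_i-y_{\mu(i)})\,f(b_{\mu(i)}-x_i)\prod_{j\ne\mu(i)}(1-w_{ij}).$$

We bound the three kinds of factor.

- By (7) and (8), $\sum_jw_{ij}\ge\Phi_{x_i}(a_i)$. By selectivity, $\sum_iw_{i\mu(i)}\le n^{0.9}+n\bar F(t_n-1)=o(n)$. So the factors $1-w_{ij}$ contribute at most $\exp\big(o(n)-\sum_i\Phi_{x_i}(a_i)\big)$.
- The polynomial bound on $f'/f$ gives $f(a_i-y_{\mu(i)})\le e^{o(1)}f(a_i-y_{B_i})$.
- We have $h(b_j-x)\le h(b_j)$ and $dt_j=h(b_j)\,db_j$. So (8) gives $f(b_j-x)\,db_j\le\bar F(\bar b_B-x)\,e^{-t_j+\epsilon|t_j|}\,dt_j$.

By (7), the $t_j$ satisfy $1\le\exp\big(e^{2\epsilon}n-\sum_j\chi(t_j)\big)$. Integrating them out therefore gives a factor of at most

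$$\exp(e^{2\epsilon}n)\,I_\epsilon^{\,n},\qquad I_\epsilon=\int_{\mathbb R}e^{-t+\epsilon|t|-\chi(t)}dt.$$

By dominated convergence, $I_\epsilon\to1$ as $\epsilon\to0$.

The number of bijections with a given vector $(B_i)$ is at most $\prod_B|B|!=e^{-n+o(n)}\prod_i|B_i|$. Hence the expected number of such stable matchings with vector $\bar b$, and with $(a_i,B_i)_{i\le n}$ in a set $E$, is at most

$$\exp\big[(e^{2\epsilon}-1+\log I_\epsilon+o(1))\,n\big]\sum_{(B_i)}\int\mathbf 1_E\prod_ip_{x_i}(a_i,B_i)\,da_i.$$

The final sum is a probability for independent workers, once the missing mass of each $p_{x_i}$ is assigned to an extra outcome. By Hoeffding's inequality, each instance of (6) fails at level $\eta$ with probability at most $2e^{-2\eta^2n}$. There are $e^{o(n)}$ instances and $e^{o(n)}$ vectors $\bar b$. Choose $\epsilon$ so that $e^{2\epsilon}-1+\log I_\epsilon<\eta^2$. The expected number of failing matchings then tends to zero. ∎

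### Solving the continuum economy

The rest of the proof is deterministic. Take any sequence of markets satisfying (E1)–(E4), the conclusion of Proposition 3, and its counterpart with the sides exchanged. Take any stable matchings $\mu$ in them. By symmetry and compactness, we may assume that they are firm-selective, that $\pi_\mu\to\gamma$, and that $J(\mu)\to J\in[0,\infty]$. We must show that $\gamma=\pi_J$.

By (6), the total mass of $P$ tends to $1$, the law of $(x_i,y_B)$ under $P$ tends to $\gamma$, and

$$\sum_B\big|P(B)-|B|/n\big|\to0.$$

**Step 1: The range of scores.** The average of $e^{-\Phi_{x_i}(-\infty)}$ tends to zero, and $\Phi_x(s)\ge\bar F(s)\Phi_x(-\infty)$. By Jensen's inequality, $P(a\le s)\to0$ for each fixed $s$. Also $P(a>s)\le n\bar F(s-1)$. So for some $s_n\to\infty$, the set

$$\mathcal T_1=\{(i,a):s_n\le a\le CL^{1/\beta}\}$$

carries mass $1-o(1)$.

**Step 2: Firms' cutoffs are close together.** Let $\mathcal T$ be any set of pairs $(i,a)$ carrying mass $1-o(1)$. Call $B$ *good for* $\mathcal T$ if $P(\mathcal T\times\{B\})$ is within a factor $2$ of $|B|/n$. Good blocks contain all but $o(n)$ firms and carry mass $1-o(1)$. For two good blocks, the quantity

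$$\log\frac{f(a-y_{B'})\,\bar F(\bar b_{B'}-x_i)}{f(a-y_B)\,\bar F(\bar b_B-x_i)}\tag{9}$$

is at most $\log4$ somewhere on $\mathcal T$, and at least $-\log4$ somewhere on $\mathcal T$.

On $\mathcal T_1$, the ratio of densities contributes $O(H)$ to (9), while $h(\bar b_B-1)\ge cH$ for every block. So all blocks good for $\mathcal T_1$ have $\bar b_B=b+O(1)$, for a single number $b\ge cL^{1/\beta}$.

**Step 3: Workers' scores.** Let $\Phi^g$ be the part of $\Phi$ that comes from these blocks. Under $p_x$, the variable $\Phi_x(a)$ has density at most $e^{-u}$ on $(0,\infty)$. Given $(i,a)\in\mathcal T_1$, the conditional probability of one of these blocks is $(1+o(1))\Phi^g/\Phi$, by (3). Hence

$$\mathcal T_2=\{(i,a)\in\mathcal T_1:\ |\log\Phi^g_{x_i}(a)|\le\sqrt H\}$$

carries mass $1-o(1)$.

On $\mathcal T_2$ we have $\Lambda(a)+\Lambda(b)=L+O(H+h(b))$. So $b\asymp L^{1/\beta}$ and $h(b)\asymp H$. Let $a_-$ and $a_*$ be the infimum and supremum of $a$ on $\mathcal T_2$. By (6), $a_--1\le a(\mu)\le a_*+1$. Comparing with (5) gives $b(\mu)=b+O(1)$.

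Take two points of $\mathcal T_2$, with qualities and scores $(x,a)$ and $(x',a')$. Between them, the logarithm of each term of $\Phi^g$ changes by

$$(1+o(1))\,h(b)(x'-x)-(1+o(1))\big(\Lambda(a')-\Lambda(a)\big).$$

The logarithm of the sum changes by at most $2\sqrt H=o(h(b))$. Therefore, uniformly on $\mathcal T_2$,

$$\Lambda(a')-\Lambda(a)=h(b)\,\big(x'-x+o(1)\big).\tag{10}$$

**Step 4: The odds ratio.** Restrict $P$ to $\mathcal T_2$ and to the blocks good for both $\mathcal T_1$ and $\mathcal T_2$. This loses mass $o(1)$. Since $f=h\bar F$ and $h(a-y)\sim h(a)$, the log odds ratio of the restricted density is (4) plus $o(1)$. Write $(y,\bar b)$ and $(y',\bar b')$ for the data of two remaining blocks. After passing to a subsequence, one of two cases holds.

*Case 1: $h(b)/a_*$ is bounded.* Then $\Lambda(a_*)\ge cH^\beta$, and $H=o(H^\beta)$. So (10) gives $a\sim a_*$ throughout $\mathcal T_2$, and $a(\mu)\sim a_*$. By (3) and (10),

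$$h(a'-z)-h(a-z)=\frac{(\beta-1)h(b)}{a_*}\big(x'-x+o(1)\big).$$

Applying (9) on $\mathcal T_2$ gives $\Lambda(\bar b')-\Lambda(\bar b)=h(a_*)(y'-y+o(1))$. Hence

$$h(\bar b'-z)-h(\bar b-z)=\frac{(\beta-1)h(a_*)}{b}\big(y'-y+o(1)\big).$$

Both coefficients are bounded, because $a_*\le Cb$, and their sum is $(1+o(1))J(\mu)$. So (4) converges uniformly to $J(x'-x)(y'-y)$, and Lemma 1(i) gives $\gamma=\pi_J$.

*Case 2: $h(b)/a_*\to\infty$.* Then $J=\infty$, since $a(\mu)\le a_*+1$. Suppose $x'-x\ge\epsilon$ and $y'-y\ge\epsilon$. By (3) and (10),

$$h(a'-z)-h(a-z)\ge\frac{c}{a_*}\big(\Lambda(a')-\Lambda(a)\big)\to\infty.$$

Since $f$ is eventually decreasing, $f(a-y')\ge f(a-y)$ on $\mathcal T_2$. So (9) gives $\Lambda(\bar b)-\Lambda(\bar b')\le C$, and hence $h(\bar b'-z)-h(\bar b-z)\ge-C/b$. Thus (4) tends to infinity uniformly, and Lemma 1(ii) gives $\gamma=\pi_\infty$. ∎

## B Proof of Theorem 2 (Gaussian Threshold)

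**Lemma 4.** *With probability tending to one, firm-proposing deferred acceptance yields $\Lambda(a(\mu))=O(H)$.*

*Proof.* At each step, let the lowest-indexed free firm propose. Let $b_j(k)$ be the score that firm $j$ gives to the last worker it has approached by step $k$, or $+\infty$ if there is none.

For each worker $i$, run the algorithm without her. Let $\tau_i$ be the first step of that run at which $\sum_j\bar F(b_j(k))\ge3L$, if there is one. This run is independent of $(X_{ij})_j$. So except with probability $n^{-3}$, if $\tau_i$ exists then some firm has $x_i+X_{ij}>b_j(\tau_i)$. The true run agrees with this one until $i$ receives a proposal. Hence, with probability at least $1-n^{-2}$, every worker $i$ for whom $\tau_i$ exists receives a proposal by step $\tau_i$.

The true run ends when the last worker receives her first proposal. One step earlier, the sum must therefore be below $3L$. So at the end, $\sum_j\bar F(b_j)\le3L+1$. This gives $\frac n3\bar F(b(\mu))\le3L+1$, that is, $\Lambda(b(\mu))\ge L-O(\log L)$. Now apply (5). ∎

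In this matching, $a(\mu)\le CH^{1/\beta}$ and $b(\mu)^{\beta-1}\asymp H$. So $J(\mu)\to\infty$. With Theorem 1 and symmetry, this proves (ii).

Next we use the theory of rotations (Gusfield and Irving, 1989, Section 2.5). It provides a sequence of stable matchings, from the worker-optimal to the firm-optimal one, with the following property. At each step, every worker who changes partner moves to her favorite firm among those that prefer her to their current partner.

Let $\mu$ and $\mu'$ be consecutive in this sequence. No pair has both $y_j+Y_{ij}>a_i(\mu')$ and $x_i+X_{ij}>b_j(\mu)$. For a worker who stays, this is stability of $\mu$, and for one who moves it is the property above. So (E3) gives

$$\Lambda(a(\mu'))+\Lambda(b(\mu))\ge L-O(H).$$

By (5), $\Lambda(a(\cdot))$ falls by at most $O(H)$ in each step. By Lemma 4 and its counterpart, it starts at $L-O(H)$ and ends at $O(H)$. Thus for every point on the curve $\Lambda(\hat a)+\Lambda(\hat b)=L$, some stable matching has

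$$\Lambda(a(\mu))=\Lambda(\hat a)+O(H),\qquad\Lambda(b(\mu))=\Lambda(\hat b)+O(H).$$

Taking $\hat a=\hat b$ shows that $\min_\mu|a(\mu)-b(\mu)|=O(1)$. By (5), a minimizer has $a(\mu)\sim b(\mu)\to\infty$. So $J(\mu)\sim2(\beta-1)\kappa\,a(\mu)^{\beta-2}\to J_0$, which proves (iii).

For (i), we first bound the index from below. If $\beta=2$, then $J(a,b)\ge2\kappa$ always. If $\beta>2$, then $J(a,b)\ge(\beta-1)\kappa\max(a,b)^{\beta-2}$, which tends to infinity by (5). So no limit lies below $J_0$.

Conversely, fix a finite $J\ge J_0$. Along the curve, $J(\hat a,\hat b)$ moves continuously from $J_0+o(1)$ to $\infty$. So we can choose points with $J(\hat a,\hat b)\to J$. Boundedness of the index forces $\min(\hat a,\hat b)\ge cH$, and so $\Lambda(\hat a),\Lambda(\hat b)\ge cH^\beta$. The corresponding stable matchings have $a(\mu)\sim\hat a$ and $b(\mu)\sim\hat b$, and hence $J(\mu)\to J$. The value $J=\infty$ is covered by (ii). Theorem 1, the continuity of $J\mapsto\pi_J$, and compactness of $[J_0,\infty]$ complete the proof. ∎

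## C Proof of Theorem 3 (Gaussian Threshold in Search)

Each statement about workers below has a counterpart for firms.

### Best responses and existence

Fix a worker $x$, and let $A(y)$ be the probability that firm $y$ accepts her. Since some matches form and $f>0$, the function $A$ is positive on a set of positive measure. Let $R\in(0,\ell+1]$ be her discounted value of continuing.

Given her signal $s$ and the firm's acceptance, her posterior on $y$ is proportional to $f(s-y)A(y)\,dG_2(y)$. By strict log-concavity, its mean is strictly increasing in $s$. So she has a unique optimal cutoff $a(x)\in[-\infty,\infty)$, above which $\ell$ plus this mean exceeds $R$. The Bellman equation is

$$rR=\max_t\int(\ell+y-R)\,\bar F(t-y)A(y)\,dG_2(y).\tag{11}$$

If $a(x)$ is finite, then $R\ge\ell$, and (11) gives $r\ell\le\bar F(a(x)-1)$. So all best responses of both sides lie in $[-\infty,M]$, for some $M=M(r)$.

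For existence, encode a cutoff $t$ by $\bar F(t)\in[\bar F(M),1]$. The functions with $\bar F(M)\le A\le1$ form a weakly compact subset of $L^2[0,1]$. The payoff from cutoff $t$ is jointly continuous in $t$ and $A$, and has a unique maximizer. So the encoded best response is uniformly continuous in $A$.

The function $A=\bar F(b(\cdot)-x)$ is Lipschitz in $x$, uniformly in $b$. The best-response map therefore sends pairs of continuous encoded strategies continuously into an equicontinuous family. Schauder's theorem gives an equilibrium. In a symmetric market, the same argument applied to one strategy gives a symmetric equilibrium.

### Two lemmas

Define

$$Q_x(t)=\min_z\int(y-z)^2\,\bar F(t-y)\bar F(b(y)-x)\,dG_2(y).$$

**Lemma 5.** *There is a constant $t_0>0$ such that $Q_x(t)\le Crt$ whenever $t\ge\max(a(x),t_0)$, and $Q_x(a(x))\ge cr\,a(x)$ whenever $a(x)\ge t_0$. As $a(x)\to\infty$,*

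$$Q_x(a(x))=(1+o(1))\,\frac{rR\,a(x)}{\beta-1}.$$

*Proof.* Let $m$ be the mass of the measure $\bar F(t-y)A(y)\,dG_2(y)$, and let $\mathbb E$ denote its normalized expectation. Then $Q_x(t)=m\operatorname{Var}(y)$. For $t\ge a(x)$, the signal $t$ is acceptable, so $\mathbb E[(\ell+y-R)h(t-y)]\ge0$. With (11) and (3), this gives

$$\frac{rR}{m}\ge\mathbb E[\ell+y-R]\ge\frac{-\operatorname{Cov}(y,h(t-y))}{\mathbb E\,h(t-y)}=(1+o(1))\frac{\beta-1}{t}\operatorname{Var}(y)$$

as $t\to\infty$. At $t=a(x)$, both inequalities are equalities and $\ell\le R\le\ell+1$. ∎

For a kernel $v$ on a rectangle $I\times I'$, define its *spreads*

$$q_1(x)=\min_z\int_{I'}(y-z)^2v(x,y)\,dy,\qquad q_2(y)=\min_z\int_I(x-z)^2v(x,y)\,dx.$$

Call $v$ *ordered* if $\Delta\log v\ge0$ whenever $x<x'$ and $y<y'$. Then the conditional law of either coordinate is stochastically increasing in the other.

**Lemma 6.** *If $v$ is bounded, positive and ordered, there is a set $D\subseteq I$ with $|D|\ge|I|/2$ and*

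$$\int_Dq_1(x)\,dx\le144\left(\frac{|I'|}{|I|}\right)^2\int_{I'}q_2(y)\,dy.$$

*Proof.* Let $S(y)$ be the conditional mean of $x$, which is nondecreasing. Let $\nu$ be the image under $S$ of Lebesgue measure on $I'$, and let $\tau(x)=\inf I'+\nu((-\infty,x])$. Every point strictly between $y$ and $\tau(x)$ is mapped by $S$ to a point between $S(y)$ and $x$. Hence

$$|y-\tau(x)|\le\nu([x-u,x+u]),\qquad u=|S(y)-x|.$$

By the Hardy–Littlewood inequality, the set of $x$ with $\nu([x-u,x+u])>2\lambda u$ for some $u>0$ has measure at most $3|I'|/\lambda$. Take $\lambda=6|I'|/|I|$, and let $D$ be the complement of this set in $I$. For $x\in D$ we have $|y-\tau(x)|\le2\lambda|S(y)-x|$ for all $y$. Squaring and integrating against $v$ gives the claim. ∎

### Both sides are comparably selective

From now on, $q_1$ and $q_2$ are the spreads of $w$ on $[0,1]^2$. Let $\tilde a=\max(a,t_0)$ and $a^*=\sup\tilde a$, and define $\tilde b$ and $b^*$ likewise. Replacing $a$ by $\tilde a$ changes $w$ by a bounded factor. So Lemma 5 gives $q_1(x)\le Cr\tilde a(x)$, and $q_1(x)\ge cr\,a(x)$ when $a(x)\ge t_0$.

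Suppose $t=\tilde a(x)>t'=\tilde a(x')$. Comparing integrands,

$$Q_{x'}(t')\ge\exp\big[\Lambda(t-1)-\Lambda(t'-1)-h(b^*)(x-x')^+\big]\,Q_x(t).$$

By Lemma 5, the left side is at most $Crt$, and $Q_x(t)\ge crt$. Therefore

$$\Lambda(t-1)-\Lambda(t'-1)\le C+h(b^*)(x-x')^+.\tag{12}$$

Apply (12) with $x<x'$, and note that $h(s)/h(s-1)$ is bounded for $s\ge t_0$. This shows that replacing $\tilde a$ by its running supremum also changes $w$ by a bounded factor. Do the same for firms, and call the resulting kernel $\hat w$. Then $\hat w\asymp w$, and $\hat w$ is ordered by (4).

Since $c\bar F(a^*)\bar F(b^*)\le q_1\le Cra^*$, we have $\max(a^*,b^*)\to\infty$. By symmetry, suppose $a^*\ge b^*$. Then (12) gives $a(x)=a^*+O(1)$ for all $x$, and so $q_1\asymp ra^*$.

Lemma 6 applied to $\hat w$ now gives $ra^*\le C\sup q_2\le Crb^*$. Hence $a^*\asymp b^*$. The firms' version of (12) then gives $b(y)=b^*+O(1)$ for all $y$. In summary,

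$$q_1\asymp q_2\asymp\bar q:=ra^*.$$

It follows that $\Lambda(a^*)+\Lambda(b^*)\sim\log(1/r)$. Thus $a^*\asymp b^*\asymp(\log(1/r))^{1/\beta}$, and $J_r\asymp(a^*)^{\beta-2}$ has the stated order.

### The odds ratio

Uniformly in $y$,

$$\log\frac{w(x',y)}{w(x,y)}=(1+o(1))\,h(b^*)(x'-x)-(1+o(1))\,h(a^*)\big(a(x')-a(x)\big).$$

Since $q_1(x')\asymp q_1(x)$, this is at most $C$ for some $y$ and at least $-C$ for some $y$. Hence

$$h(a^*)\big(a(x')-a(x)\big)=(1+o(1))\,h(b^*)(x'-x)+O(1).\tag{13}$$

Substituting (13) and its counterpart into (4), and using (3), gives

$$\Delta\log w=J_r\big[(x'-x)(y'-y)+o(1)\big].$$

### The three regimes

**Parts (i) and (ii).** If $\beta\le2$, then $J_r$ is bounded. So $w=(1+o(1))\varphi(x)\psi(y)e^{J_rxy}$ uniformly, for some functions $\varphi$ and $\psi$. Then $q_1(x)\asymp\varphi(x)\min_z\int(y-z)^2\psi(y)\,dy$, so $\sup\varphi/\inf\varphi$ is bounded. The same holds for $\psi$. Together with (2), this proves (ii).

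If $\beta<2$, then $J_r\to0$, so all workers have the same distribution of partners up to a factor $1+o(1)$. Indifference at the cutoff and (3) show that $R$ equals $\ell$ plus the mean of this distribution, up to $o(1)$. By Lemma 5, $Q_x(a(x))$ is then constant in $x$ up to a factor $1+o(1)$. It is also proportional to $\varphi(x)$ up to such a factor. So $\sup\varphi/\inf\varphi\to1$, and likewise for $\psi$. This proves (i).

**Part (iii).** Let $\beta>2$ and $\bar h=h(a^*)$. The counterpart of (13) gives

$$|\log w(x,y')-\log w(x,y)|\le C(1+\bar h|y'-y|).$$

Integrating over an interval of length $1/\bar h$ containing $y$ gives $q_1(x)\ge c\,\bar h^{-3}w(x,y)$. Hence $w\le C\bar h^3\bar q$ everywhere.

Let $T_r(x)$ be the median of $y$ under $\hat w(x,y)\,dy$, which is nondecreasing in $x$. Extend it by $0$ to the left of $[0,1]$ and by $1$ to the right. For fixed $\epsilon$ and small $r$, we have $\Delta\log\hat w\ge J_r\epsilon^2/2$ whenever $x'-x\ge\epsilon$ and $y'-y\ge\epsilon$.

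Take $x'=x+\epsilon$, exponentiate this inequality, and integrate over $y\le T_r(x')$ and $y'\ge T_r(x')+\epsilon$. Adding the corresponding bound on the other side gives

$$\int_{y\notin[T_r(x-\epsilon)-\epsilon,\ T_r(x+\epsilon)+\epsilon]}\hat w(x,y)\,dy\le4e^{-J_r\epsilon^2/2}\int_0^1\hat w(x,y)\,dy=o(\bar q).\tag{14}$$

The last step holds because $J_r$ grows like a positive power of $a^*$, so that $\bar h^3e^{-J_r\epsilon^2/2}\to0$.

By Helly's theorem, $T_r\to T$ pointwise along a further subsequence. Let $\Gamma$ be the graph of $T$ over $[0,1]$ with its jumps filled in, a monotone curve from $(0,0)$ to $(1,1)$. By (14), the integral of $w$ outside any fixed neighborhood of $\Gamma$ is $o(\bar q)$.

Suppose $\Gamma$ contains a horizontal segment. Take a nondegenerate compact piece $I\times\{y_0\}$ of its relative interior, and let $I'=[0,1]\cap[y_0-\epsilon,y_0+\epsilon]$. The integral of $w$ over $I\times([0,1]\setminus I')$ is $o(\bar q)$. So Lemma 6, applied to $\hat w$ on $I\times I'$, gives

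$$c|I|\,\bar q\le\int_Dq_1\le C\,\frac{\epsilon^3}{|I|^2}\,\bar q+o(\bar q).$$

This is false for small $\epsilon$. Exchanging the two sides rules out vertical segments in the same way. Hence $T$ is an increasing homeomorphism of $[0,1]$. By (14) and $w\asymp\hat w$, the quality of worker $x$'s partner converges in probability to $T(x)$, uniformly in $x$. ∎
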